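\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\def\P{\mathbb P}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\HH{\mathbb H}
\def\cA{\mathcal A}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cI{\mathcal I}
\def\cK{\mathcal K}
\def\cN{\mathcal N}
\def\cO{\mathcal O}
\def\cQ{\mathcal Q}
\def\bV{\mathbf V}
\def\bY{\mathbf Y}
\def\tV{\tilde V}
\def\Sing{\operatorname{Sing}}
\def\Ker{\operatorname{Ker}}
\def\rk{\operatorname{rk}}
\def\Def{\operatorname{def}}
\def\Sym{\operatorname{Sym}}
\def\Pic{\operatorname{Pic}}
\def\Ext{\operatorname{Ext}}
\def\ch{\operatorname{ch}}
\def\autp{\mathfrak{aut}^1}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question}{Question}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
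\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Dual defective cubics with smooth singular scheme]
{A classification of dual defective cubic hypersurfaces with smooth
singular scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the irreducible dual defective cubic hypersurfaces with
smooth singular scheme are the secant varieties of the Severi
varieties and their transversal linear sections of small codimension.
If the Hessian is nonzero and the dual defect is at least two, it
suffices to assume that the reduced singular locus is smooth. This
extends a theorem of Fu, Jeong and Zak to cubics on whose
automorphisms no assumption is made.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\C$. For $a=1,2,4,8$, the Hermitian $3\times3$ matrices
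of rank one over the composition algebra of dimension $a$ form a
smooth variety $\bV_a\subset\P^{3a+2}$ of dimension $2a$. These are
the four {\it Severi varieties\/} classified by Zak \cite{Z}:
$$
v_2(\P^2)\subset\P^5,\quad\P^2\times\P^2\subset\P^8,\quad
G(1,5)\subset\P^{14},\quad\mathbb{OP}^2\subset\P^{26}.
$$
The secant variety $\bY_a=S\bV_a$ is the cubic given by the
determinant. Its singular scheme is $\bV_a$, and its tangent
hyperplane at a smooth point touches $\bY_a$ along a $\P^{a+1}$ and
$\bV_a$ along a quadric of dimension $a$.

Let $Y\subset\P^N=\P W$ be an irreducible cubic hypersurface. We write
$\Sing Y$ for the scheme defined by the partial derivatives of its
equation and $Y'$ for the underlying reduced variety. The {\it dual
defect\/} of $Y$ is $\Def Y=N-1-\dim Y^*$, where $Y^*$ is the dual
variety. One calls $Y$ {\it dual defective\/} if $\Def Y>0$, and {\it
polar defective\/} if its Hessian determinant vanishes identically.

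Hwang \cite{H} proposed to recognize the cubics $\bY_a$ by their
automorphisms. Improving on his result, Fu, Jeong and Zak \cite{FJZ}
proved that $Y$ is one of the $\bY_a$ provided that
\begin{itemize}
\item[a)] $Y$ is not polar defective;
\item[b)] $Y'$ is smooth;
\item[c)] the Lie algebra of linear automorphisms of the affine cone
$\hat Y$ has nonzero prolongation $\autp\hat Y$.
\end{itemize}
Condition~c) enters their proof twice. It forces $Y$ to be dual
defective, and it makes it possible to apply to $Y'$ the
classification of Fu and Hwang \cite{FH1}, \cite{FH2}. In
\cite[Remark~4.6]{H} Hwang points out that behind his question lies
the problem of classifying dual defective cubics. Zak solved this
problem when $Y^*$ is smooth \cite[Chapter~IV, \S5]{Z}. This suggests
the following

\begin{question}
Which cubics with smooth singular locus are dual defective?
\end{question}

Some linear sections of $\bY_a$ have to appear in the answer. We say
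that $Y$ is a {\it Severi section of type\/} $(a,k)$ if $Y=\bY_a\cap
\P^N$, where $\P^N\subset\P^{3a+2}$ is a linear subspace of
codimension $k$, $0\le k\le a$, meeting $\bV_a$ transversally. We show
that there is nothing else.

\begin{main}
Let $Y\subset\P^N$ be an irreducible dual defective cubic
hypersurface. Assume that one of the following holds{\rm:}
\begin{itemize}
\item[(A)] the scheme $\Sing Y$ is smooth{\rm;}
\item[(B)] $Y$ is not polar defective, $Y'$ is smooth, and
$\Def Y\ge2$.
\end{itemize}
Then $Y$ is a Severi section. Conversely, a Severi section of type
$(a,k)$ is an irreducible cubic with smooth singular scheme, it is not
polar defective, and its dual defect equals $a+1-k$.
\end{main}

Thus there are nineteen types, $N\le26$, and $\Def Y\le\frac{N+1}3$,
with equality exactly for the cubics $\bY_a$. Conditions a)--c) imply
(B), and the theorem of \cite{FJZ} follows without the classification
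of Fu and Hwang (Corollary~\ref{c.FJZ}).

Among related results we mention the general structure theorem for
dual defective cubics due to Furukawa \cite{Fur}, and the
characterization of Severi varieties by quadro-quadric Cremona
transformations due to Ein and Shepherd-Barron \cite{ES}. In our
situation the polar map need not be birational. Note also that $Y'$
need not be secant defective, so the theory of varieties with
quadratic entry locus of positive dimension (\cite{R}, \cite{IR}) does
not cover the main case.

The proof goes as follows. In Section~\ref{s.2} we show that $Y=SV$
for a smooth connected component $V$ of $\Sing Y$. In
Section~\ref{s.3} we cut $Y$ down until the tangential projection of
$V$ becomes a birational map onto a quadric, and attach to this map an
orthogonal sheaf on the quadric. The main point is that this sheaf is
an Ulrich bundle. For $\dim V>4$ this is proved in Section~\ref{s.4}
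by means of Hodge theory, Chern classes and rational curves. In
Section~\ref{s.5} we recover the composition algebra from the Ulrich
bundle. The use of tangential projections and of lines through a
general point follows Zak \cite{Z}, Landsberg \cite{L} and Russo
\cite{R}. Self-dual normal bundles were exploited, for smooth dual
defective varieties, by Ein \cite{E}.

The closing examples show that each of the three conditions in (B) is
needed. In particular, for $\Def Y=1$ smoothness of the scheme $\Sing
Y$ cannot be replaced by a) and b).

\section{Cubics swept out by secants of the singular locus}\label{s.2}

Let $Y\subset\P W$ be an irreducible cubic given by a symmetric
trilinear form $F$. We put $F(w)=F(w,w,w)$, $F_w=F(w,\cdot,\cdot)$ and
$F_{ww'}=F(w,w',\cdot)$, and use the same letter for a point and a
vector representing it. The scheme $\Sing Y$ is given by $F_{ww}=0$,
and its affine tangent space at $x$ is $\Ker F_x$. Clearly
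$SY'\subset Y$.

For a general $y\in Y$, the closure $\Gamma_y$ of the fiber of the
Gauss map through $y$ is a linear space of dimension $\Def Y$. The
partial derivatives of $F$ are proportional on $\Gamma_y$, so
$\Gamma_y\cap\Sing Y$ is a quadric hypersurface in $\Gamma_y$. If
$x,x'\in Y'$ and $w=\lambda x+\mu x'$, then $F_{ww}=2\lambda\mu
F_{xx'}$. Hence every secant of $Y'$ through $y$ lies in $\Gamma_y$.

\begin{lemma}\label{l.basic}
Suppose that $Y=SV$, where $V$ is a smooth connected component of
$Y'$. Put $n=\dim V$, $a=N-n-2$ and $\delta=n-a$.
\begin{itemize}
\item[(i)] For a general $y\in Y$, the quadric $\Gamma_y\cap\Sing Y$
is reduced and lies in $V$. Moreover, $\Def Y=\delta+1$ and
$\dim Y^*=2a>0$.
\item[(ii)] The sections $Y_0$, $V_0$ of $Y$, $V$ by a general linear
subspace of codimension $\delta$ satisfy the same hypothesis, with the
same $a$ and with $\delta=0$.
\item[(iii)] $V$ is linearly normal.
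\item[(iv)] There is a dense open set $Y^\circ\subset Y$ such that
$\rk F_x=a+2$ whenever the line joining two distinct points
$x,x'\in V$ meets $Y^\circ$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The quadric contains two points of $V$ collinear with $y$, so it
is reduced. Either it consists of these points or it is connected, and
in both cases it lies in $V$. Therefore the secants through $y$ form a
family of dimension $\Def Y-1$. This dimension also equals
$2n+1-\dim Y=\delta$. Finally, $\dim Y^*=N-2-\delta=2a$, and $Y^*$ is
not a point.

(ii) Apply Bertini's theorem and note that, for a general $y\in Y_0$,
the linear subspace cuts out a secant of $V_0$ on $\Gamma_y$.

(iii) (Compare the proof of \cite[Theorem~3.12]{FJZ}.) By (ii) we may
assume that $\delta=0$. Suppose that $V$ is an isomorphic projection
of a nondegenerate $V_1\subset\P^{N+1}$. A general point of $Y$ lies
on a unique secant, so $SV_1\to Y$ is finite and birational. Then
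$SV_1$ has degree three and codimension two, and hence lies on a
quadric. The bilinear form of this quadric vanishes on $V_1\times
V_1$, which is absurd.

(iv) Denote by $\hat T_x\subset\Ker F_x$ the affine tangent space of
$V$. Choose $Y^\circ$ in the smooth locus so that the Gauss map has
rank $2a$ on it and the addition map $\hat V\times\hat V\to\hat Y$ is
submersive over it. At the pair in question the differential of
$(x,x')\mapsto F_{xx'}$ then has rank $2a+1$. Its image is
$F_x(\hat T_{x'})+F_{x'}(\hat T_x)$, and both summands contain
$F_{xx'}\ne0$. The hyperplane $\Ker F_{xx'}$ contains $\hat T_{x'}$
and $\Ker F_x$, so the first summand has dimension at most
$\rk F_x-1$, and similarly for the second. Thus $\rk F_x+\rk
F_{x'}\ge2a+4$, while neither rank exceeds $N-n=a+2$.
\end{proof}

\begin{definition}
A pair $(Y,V)$ as in Lemma~\ref{l.basic} is {\it admissible\/} if
$\rk F_x=a+2$ for all $x\in V$, i.e. if $V$ is a connected component
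of the scheme $\Sing Y$.
\end{definition}

If $(Y,V)$ is admissible, so is $(Y_0,V_0)$. Let $\cN$ be the normal
bundle and $H$ the hyperplane class of $V$. For an admissible pair the
forms $F_x$ give
\begin{equation}\label{e.dual}
\cN\simeq\cN^*(3),\qquad\text{whence}\quad2K_V=-(a+2\delta)H.
\end{equation}
In particular, $V$ is a Fano manifold, so it is simply connected and
$\Pic V$ has no torsion.

\begin{proposition}\label{p.adm}
Under the hypotheses of the Main Theorem there is a component
$V\subset Y'$ such that $(Y,V)$ is admissible.
\end{proposition}

\begin{proof}
Assume (A). A line in $\Gamma_y$ through $y$ meets $\Sing Y$ in a
scheme of length two, so it is secant or tangent to $Y'$. Hence
$Y=SY'$, and it remains to exclude that $Y$ is the join of two
distinct components $V_1$, $V_2$. We argue as in
\cite[Corollary~2.16]{FJZ}. The quadric $\Gamma_y\cap Y'$ would be
disconnected, so $\Gamma_y$ would be a line and $y$ would lie on a
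unique line joining $V_1$ and $V_2$. Then $3=\deg V_1\cdot\deg V_2$,
one of the $V_i$ is linear, and $Y$ is a cone. At a vertex $x$ one has
$F_x=0$, contrary to (A).

Assume (B). By \cite[Corollary~2.16]{FJZ}, a dual defective cubic
satisfying a) and b) is the secant variety of a component $V\subset
Y'$. Since $\delta\ge1$, Lemma~\ref{l.basic}\,(i) shows that two
general points of $V$ lie on a conic $C\subset V$. We may take $C$
smooth, because a pair of lines each of which contains a general point
consists of free curves and can be smoothed. The plane of $C$ meets
$Y^\circ$, so $\rk F_x=a+2$ for all $x\in C$ by
Lemma~\ref{l.basic}\,(iv). Thus the discriminant of the form induced
by $F_x$ on $\cN$ defines an effective divisor $\Delta$ with
$\Delta\cdot C=0$. We have to show that $\Delta=0$.

By \cite[Theorem~2.2]{IR}, a linearly normal conic connected manifold
either has Picard number one, or is one of the following: a Segre
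variety $\P^i\times\P^j$; a hyperplane section of such a variety with
$i,j\ge2$; the blowup of $\P^n$ along $\P^l$, $0\le l\le n-2$,
embedded by the quadrics through $\P^l$. Except in the last case,
every nonzero effective divisor has positive degree on a curve joining
two general points. In the last case there is only one conic through
two general points, so $\delta=1$ and $N+1=2n+2$. But
$N+1=\binom{n+2}2-\binom{l+2}2$ equals $2n+1$ for $l=n-2$, and is at
least $3n>2n+2$ for $l\le n-3$.
\end{proof}

\section{The tangential projection}\label{s.3}

Let $(Y,V)$ be admissible and let $p\in V$ be a general point. Write
$W=\C p\oplus A\oplus U$, where $\hat T_p=\C p\oplus A$. Then
\begin{equation}\label{e.F}
F(tp+s+u)=t\,q(u)+F(s+u),\qquad s\in A,\ u\in U,
\end{equation}
where $q$ is a nondegenerate quadratic form on $U$ and $F$ vanishes on
$\hat T_p$. Let $Q\subset\P U$ be the smooth $a$-dimensional quadric
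$q=0$. The projection from $\P\hat T_p$ gives a map $\tau:V\dasharrow
Q$.

Consider on $Q$ the bundle $\cE=(A\otimes\cO)\oplus\cO(-1)\subset
(W/\C p)\otimes\cO$. The formula $F(s+ru)=r\,\beta_u(s+ru)$, where
$u\in Q$ and $r\in\C$, defines a quadratic form
$$
\beta:\Sym^2\cE\to\cO_Q(1).
$$
A point $x\in V\setminus\P\hat T_p$ is singular on $Y$, so its image
in $W/\C p$ lies in $\Ker\beta_{\tau(x)}$. The projection from $p$ is
injective on $V\setminus\P\hat T_p$, since a trisecant of $V$ lies in
$V$.

\begin{lemma}\label{l.rank}
The map $\tau$ is dominant and $\beta$ has generic rank $a$. If
$\delta=0$, then $\tau$ is birational.
\end{lemma}

\begin{proof}
Let $\delta=0$ and let $x\in V$ be general. By Terracini's lemma $\Ker
F_{px}=\hat T_p\oplus\hat T_x$, so $\tau$ is dominant. For the
nondegenerate form $F_x$ on $W/\hat T_x$, the vector $p$ is isotropic
and its orthogonal is the image of $\hat T_p$. Hence $F_x$ is
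nondegenerate on $A$, where it is proportional to $\beta_{\tau(x)}$.
So $\Ker\beta_{\tau(x)}$ is spanned by $x$, and $\tau$ is birational.

For arbitrary $\delta$, a general section $V_0\ni p$ shows that $\tau$
is dominant and $\rk\beta\ge a$. The fibers of $\tau$ have dimension
at least $\delta$, so $\rk\beta\le(n+1)-(\delta+1)=a$.
\end{proof}

We call a sheaf or a complex {\it acyclic\/} if all its
(hyper)cohomology groups vanish. A sheaf $\cG$ on a smooth quadric of
dimension $i$ is an {\it Ulrich bundle\/} if $\cG(-1),\dots,\cG(-i)$
are acyclic. Such a sheaf is locally free, its twists have no
intermediate cohomology, the module $\bigoplus_jH^0(\cG(j))$ is
generated by $H^0(\cG)$, and $H^0(\cG)$ maps isomorphically onto the
sections of $\cG$ over any zero-dimensional linear section of the
quadric (see \cite{B}).

\begin{theorem}\label{t.U}
Let $(Y,V)$ be admissible with $\delta=0$. Then the sheaf
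$\cG=(\cE/\Ker\beta)^{**}$ is an Ulrich bundle of rank $a$ on $Q$, and
$\beta$ induces an isomorphism $\cG\simeq\cG^*(1)$.
\end{theorem}

The proof occupies the rest of this section and the next one, where we
assume that $\delta=0$ and put $m=a/2$. If $a=1$, then $V$ is a
rational quartic by \eqref{e.dual}, and the subbundle
$\Ker\beta\subset\cE$ has degree $-3$ on $Q\simeq\P^1$. So
$\cG=\cO_{\P^1}(1)$ and the theorem holds. From now on $a\ge2$.

We first resolve $\tau$. The scheme $V\cap\P\hat T_p$ is the cone with
vertex $p$ over the scheme $L\subset\P A$ given by $F_{ss}=0$. This
$L$ is both the Hilbert scheme of lines in $V$ through $p$ and the
base scheme of the second fundamental form at $p$. Lines through $p$
are free. So if $L\ne\emptyset$, then $m$ is an integer, these lines
have normal bundle $\cO(1)^{m-2}\oplus\cO^{m+1}$, and $L$ is smooth of
pure dimension $m-2$.

Let $V_p$ be the blowup of $V$ at $p$, with exceptional divisor $E$,
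and let $B\subset V_p$ be the strict transform of the cone. It is a
$\P^1$-bundle over $L$, of codimension $m+1$, and it meets $E$
transversally along $L$. The base scheme of the subsystem of $|H-2E|$
defining $\tau$ coincides with $B$ outside $E$ and cuts out $L$ on
$E$, so it equals $B$. Let $\tV$ be the blowup of $V_p$ along $B$,
with exceptional divisor $E'$. On $\tV$ the classes
$$
h=H-E,\qquad D=H-2E-E'
$$
are base point free and give the projection from $p$ and the map
$\tau$. Moreover,
\begin{equation}\label{e.K}
K_{\tV}=-mD-E.
\end{equation}
Since $\tau$ is birational, $K_{\tV}D^{a-1}=-2a$, so $ED^{a-1}=a$. If
$L=\emptyset$, then $ED^{a-1}=2^{a-1}$ and $a=2$. Thus $m$ is always
an integer, and $L\ne\emptyset$ for $m\ge2$.

The normal bundle of $B$ restricts to $\cO(-1)^{m+1}$ on each ruling.
Hence $E'=B\times_LZ$ for a $\P^m$-bundle $Z\to L$, and $E'$ has
degree $-1$ on the fibers of $E'\to Z$. By \cite{FN} there is a
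contraction $\rho:\tV\to M$ which is the blowup of a manifold $M$
along a copy of $Z$ of codimension two. The fibers of $E'\to Z$ are
precisely the curves on which both $h$ and $D$ vanish. So $h$ and $D$
descend to $M$, and $h+D$ is ample there. The divisor $R=\rho(E)$ is
the blowup of $\P A$ along $L$, with exceptional divisor $Z$, and on
$M$
\begin{equation}\label{e.RZ}
R=h-D,\qquad[Z]=(h-D)(2h-D).
\end{equation}
We keep the letter $\tau$ for the birational morphism $M\to Q$. By
\eqref{e.K}, its ramification divisor is
$$
\Theta=K_M+2mD=(m+1)D-h.
$$
Put $\cI=\tau_*\cO_M(-\Theta)\subset\cO_Q$. The projection from $p$
gives a surjection $\tau^*\cE^*\to\cO_M(h)$, and hence a complex
$$
\cK=\bigl[\cE^*\to\cI(m+1)\bigr]
$$
in degrees $0$ and $1$. Put $\cF=\cG^*$. Let $Q^\circ\subset Q$ be the
open set over which the fibers of $\tau$ have dimension at most one.
Its complement has codimension at least three.

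\begin{lemma}\label{l.K}\hfill
\begin{itemize}
\item[(i)] $\cF$ is the kernel of $\cE^*\to\cI(m+1)$, one has
$\det\cG=\cO(m)$, and $\beta$ induces an isomorphism
$\cG\simeq\cF(1)$.
\item[(ii)] $\cK(j)$ is acyclic for $-m\le j\le0$.
\item[(iii)] Over $Q^\circ$, the morphism $\tau$ is the blowup of a
smooth subvariety of codimension two with ideal $\cI$, the map
$\cE^*\to\cI(m+1)$ is surjective, and $\cF$ is locally free.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The transposed map $\cO(-m-1)\to\cE$ does not vanish in
codimension one and generically spans $\Ker\beta$. This gives the
first two claims. The injection $\cG\to\cG^*(1)$ is a map of reflexive
sheaves with the same rank and determinant, hence an isomorphism.

(ii) As $h-K_M$ is $\tau$-ample, $H^i(\cI(m+1+j))=H^i(\tV,h+jD)$. By
\eqref{e.K}, $h+jD=K_{\tV}+H+(m+j)D$, so these groups vanish for $i>0$
by the Kawamata--Viehweg theorem. The higher cohomology of $\cE^*(j)$
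vanishes as well. It remains to see that $H^0(\cE^*(j))\to
H^0(\tV,h+jD)$ is bijective. For $j=0$ this is linear normality of
$V$. For $j=-1$ the map is nonzero and both spaces have dimension one,
since $h-D=E+E'$ is exceptional over $V$. For $j\le-2$ both spaces are
zero.

(iii) Since $-K_M$ is $\tau$-ample, the first claim is Ando's theorem
on contractions with one-dimensional fibers (\cite{An}; for the local
form see \cite[Theorem~4.1]{AW}). At a point of the center, the fiber
of $\cI(m+1)$ is the space of sections of $\cO(h)=\cO_{\P^1}(1)$ on
the exceptional line. The image of $\cE^*$ is a base point free
subspace, hence the whole space. The kernel is locally free because
$\cI$ has projective dimension at most one on $Q^\circ$.
\end{proof}

Let $Q_i$ be a general linear section of $Q$ of dimension $i$, the
$Q_i$ forming a flag. We denote restriction to $Q_i$ by the subscript
$i$. By generality, restriction preserves the exactness of our
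sequences, and $\cG_i$ is reflexive.

\begin{lemma}\label{l.lift}
If $\cG_i$ is an Ulrich bundle for some $i\ge2$, then so is $\cG$.
\end{lemma}

\begin{proof}
It suffices to pass from $i$ to $i+1$. The map
$H^l(\cG_{i+1}(j-1))\to H^l(\cG_{i+1}(j))$ is surjective for $l=1$,
and for $l=0$, $j<0$. These groups vanish for $j\ll0$ by reflexivity.
The same map is injective for $2\le l\le i$, and for $l=i+1$,
$j\ge-i$. These groups vanish for $j\gg0$. Hence $\cG_{i+1}(j)$ is
acyclic for $-i-1\le j\le-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.U} for $m\le2$]
The surface $Q_2$ lies in $Q^\circ$ and has codimension $2m-2\le m$.
Lemma~\ref{l.K} and the Koszul resolution of $\cO_{Q_2}$ show that
$\cF_2=\cG_2(-1)$ is acyclic. So is its Serre dual $\cG_2(-2)$, and
Lemma~\ref{l.lift} applies.
\end{proof}

\section{Singular loci of dimension greater than four}\label{s.4}

We keep the notation of the preceding section and assume that $m\ge3$.
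Thus $n=\dim V=2m$ and $K_V=-mH$. The first step is to draw
consequences from the self-duality of $\cN$. The vanishing
\eqref{e.van} below is a form of the Kodaira theorem for thickenings,
cf. \cite{BB}.

\begin{lemma}\label{l.Hodge}
One has $H^2(V,\Z)=\Z H$. If $m\ge6$, then $H^{2,2}(V)=\C H^2$.
\end{lemma}

\begin{proof}
Put $P^{r,l}=H^{r,l}(V)/H\cdot H^{r-1,l-1}(V)$. We claim that, for
$i<n$,
\begin{equation}\label{e.van}
H^i(\Sym^r\cN^*\otimes\cO(j))=0\quad(j<0),\qquad
H^i(\Sym^r\cN^*)\simeq P^{r,i-r}.
\end{equation}
Let $\cA$ be the cokernel of $\cN^*\to W^*\otimes\cO(-1)$. It is the
extension of $\cO$ by $\Omega^1_V$ with class $H$, so $\Lambda^r\cA$
is an extension of $\Omega_V^{r-1}$ by $\Omega_V^r$. Twist the exact
sequence
$$
0\to\Sym^r\cN^*\to\Sym^{r-1}\cN^*\otimes W^*(-1)\to\dots\to
\Lambda^rW^*\otimes\cO(-r)\to\Lambda^r\cA\to0
$$
by $\cO(j)$, $j\le0$. By induction on $r$, the $r$ middle terms have
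no cohomology in degrees less than $n$. So the group in \eqref{e.van}
is $H^{i-r}(\Lambda^r\cA\otimes\cO(j))$. The claim now follows from
the Akizuki--Nakano theorem if $j<0$, and from the hard Lefschetz
theorem if $j=0$.

By \eqref{e.dual} and Serre duality,
\begin{equation}\label{e.P}
(P^{r,l})^*\simeq H^{n-r-l}\bigl(\Sym^r\cN^*\otimes\cO(3r-m)\bigr),
\qquad0<r+l<n.
\end{equation}
Hence $P^{r,r}=0$ if $0<3r<m$. Let $3r=m$. Then \eqref{e.P} and
\eqref{e.van} give $\dim P^{r,r}=\dim P^{r,m}=\dim P^{m,r}$. A second
application of \eqref{e.P} shows that this number is
$h^{m-r}(\Sym^m(\cN^*(2)))$.

To see that it is zero, let $\pi:\cQ\to V$ be the smooth quadric
bundle of isotropic normal directions, and let $\xi$ be the
tautological class with $\pi_*\cO(\xi)=\cN^*(2)$. The partial
derivatives of $F$ generate $\cO(\xi)$ and send a normal direction $w$
at $x$ to $F_{xw}$. The image of this morphism contains $Y^*$, and
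$\dim Y^*=2a=\dim\cQ$, so $\xi$ is nef and big. In the projectivized
normal bundle $\cQ$ has class $2\xi-H$, and adjunction gives
$K_\cQ=-a\xi$. Thus $l\xi+jH$ has no higher cohomology for $l,j\ge0$.
Now $\Sym^m(\cN^*(2))$ has a filtration with quotients
$\pi_*\cO((m-2j)\xi+jH)$, $0\le2j\le m$, so it has no higher
cohomology either.

We have shown that $P^{r,r}=0$ for $0<3r\le m$. It remains to recall
that $V$ is a Fano manifold containing a line.
\end{proof}

Since $M$ and $V_p$ are isomorphic in codimension one, $\Pic M=\Z
h\oplus\Z D$. So $\tau$ has a single exceptional prime divisor. The
class $\Theta$ is primitive, hence $\Theta$ is this divisor. Its
discrepancy is one, so $\Sigma=\tau(\Theta)$ has codimension two, and
$\cI$ is the ideal of $\Sigma$. The fibers of dimension at least two
fill a proper closed subset of $\Theta$. Therefore
\begin{equation}\label{e.codim}
\operatorname{codim}(Q\setminus Q^\circ)\ge4.
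\end{equation}

\begin{lemma}\label{l.even}
The number $m$ is even.
\end{lemma}

\begin{proof}
Let $C\subset\tV$ be the strict transform of a general fiber of
$\Theta\to\Sigma$. From $hC=1$ and $DC=0$ we get $HC=2-E'C$ and
$EC=1-E'C$. So the image of $C$ in $V$ is either a conic through $p$
or a line meeting a line through $p$. These images sweep out an
irreducible divisor, which contains $p$ because $\Theta=mH-(2m+1)E$ on
$V_p$. In the second case both lines would therefore be free. But
chains of two free lines starting at $p$ sweep out a set of dimension
at most $2m-2$. So $C$ is a conic through $p$.

A section of $\cN^*(1)_{|C}$ is a linear form vanishing on $\hat T_x$
for all $x\in C$. Such a form lies in $U^*$ and vanishes on the images
of $d\tau$ along $C$. By Lemma~\ref{l.K}\,(iii), these images span the
tangent space of $Q$ at $\tau(C)$. Hence $h^0(\cN^*(1)_{|C})=1$.

For a map $f:\P^1\to V$ with $\deg f^*H=2$, the bundle
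$f^*(\cN^*(1))\otimes\cO_{\P^1}(1)$ is orthogonal by \eqref{e.dual}.
Its summands have degree at most one, since $\cN^*(1)\subset
W^*\otimes\cO$. For the conic $C$ and for a double cover of a line it
is therefore, respectively,
$$
\cO(1)\oplus\cO^{2m}\oplus\cO(-1)\qquad\text{and}\qquad
\cO(1)^{m+1}\oplus\cO(-1)^{m+1}.
$$
The topological types of these orthogonal bundles, as elements of
$\pi_1(\mathrm{SO}_{2m+2})=\Z/2$, are $1$ and $m+1$. Since $V$ is
rational, $H^3(V,\Z)$, and with it $H_2(V,\Z)$, has no torsion
\cite{AM}. Thus $\pi_2(V)=H_2(V,\Z)=\Z$ by Lemma~\ref{l.Hodge}. The
two maps are therefore homotopic, and $m+1$ is odd.
\end{proof}

Now $m\ge4$. Let $\Pi\subset Q$ be a general three-dimensional linear
subspace, so that $D^{a-3}=2[\Pi]$ on $Q$. By \eqref{e.codim} and
Kleiman's theorem, $\Pi$ lies in $Q^\circ$, and $M_\Pi=\tau^{-1}(\Pi)$
is its blowup along the smooth curve $\Sigma\cap\Pi$. Let $c_1=m$,
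$c_2$, $c_3\in\Z$ be the Chern classes of $\cG_{|\Pi}$. The equality
$c_3(\cG)=c_3(\cG^*(1))$ reads
\begin{equation}\label{e.c3}
c_3=(m-1)c_2-\tfrac16m(m-1)(2m-1).
\end{equation}
By Lemma~\ref{l.K}\,(iii), $M_\Pi$ is the zero scheme of
$\cO(-h)\to\cE\to\cG$ in the bundle of lines of $\cE_{|\Pi}$. Hence
$h^jD^{3-j}$ is the term of degree $j$ in $c(\cG)/c(\cE)$, that is,
\begin{equation}\label{e.d}
h^jD^{3-j}=1+c_1+\dots+c_j\quad\text{on }M_\Pi,\qquad0\le j\le3.
\end{equation}

\begin{proposition}\label{p.four}
One has $m=4$.
\end{proposition}

\begin{proof}
Suppose that $m\ge6$. By Lemma~\ref{l.Hodge} there is a rational
number $\varepsilon$ such that
$\ch_2(V)=-(1+\frac\varepsilon2)H^2$. We obtain two incompatible
estimates for $\varepsilon$.

Blowing up a smooth center of codimension $l$, with exceptional
divisor $\iota:G\hookrightarrow\tilde X$, adds
$\frac{l+1}2G^2-\iota_*\nu$ to the class $\ch_2$ of the tangent
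bundle. Here $\nu$ is the pullback of the first Chern class of the
normal bundle of the center. Apply this to $\tV\to V_p\to V$ and to
$\rho$, and push forward to $M$. We have $\rho_*H^2=h(2h-D)$,
$\rho_*E^2=-h(h-D)$ and $\rho_*E'^2=-[Z]$. The class
$\rho_*\iota_*\nu$ equals $-(m+1)[Z]$ for the center $B$ and $0$ for
the center $Z$. Using \eqref{e.RZ}, we find
\begin{align*}
\ch_2(M)&=-\bigl(1+\tfrac\varepsilon2\bigr)h(2h-D)
-\tfrac{2m+1}2\,h(h-D)+\tfrac{m+3}2\,[Z]\\
&\equiv\tfrac12\Theta^2-\tfrac\varepsilon2\,h(2h-D)+\tfrac{m-4}2\,hD
\pmod{D^2}.
\end{align*}
Next apply the same formula to $\tau$ over $Q^\circ$, where
$\iota_*\nu=\Theta^2+\tau^*[\Sigma]$. It shows that the restriction of
$\ch_2(M)-\frac12\Theta^2$ to $M_\Pi$ is a multiple of $D^2$. Since
$\Theta D^2=0$ on $M_\Pi$, it follows that
\begin{equation}\label{e.eps}
\varepsilon\,\Theta h(2h-D)=(m-4)\,\Theta hD\quad\text{on }M_\Pi.
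\end{equation}
Here $\Theta hD=\deg(\Sigma\cap\Pi)>0$, and \eqref{e.c3}, \eqref{e.d}
give
$$
\Theta hD=m(m+1)-c_2,\qquad\Theta h(2h-D)=3c_2+\tfrac23m(m^2+2).
$$
As $h$ is nef, $0\le h\cdot[Z]=2c_3-c_2$ on $M_\Pi$. By \eqref{e.c3}
this means that $3(2m-3)c_2\ge m(m-1)(2m-1)$, so $c_2>m^2/3$.
Consequently
$$
m\,\Theta hD<\tfrac23m^3+m^2<\Theta h(2h-D),
$$
and \eqref{e.eps} yields
\begin{equation}\label{e.ineq}
0<\varepsilon<\frac{m-4}m.
\end{equation}

On the other hand, if $\ch_2(V)=\alpha H^2$, then the variety of lines
through a general point has $c_1(L)=(\alpha+\frac12\dim L)h$
numerically \cite[Proposition~1.3]{AC}. In our case
$-K_L\equiv\frac12(m-4-\varepsilon)h$, which is ample. By Mori's
theorem \cite{M} there is a curve in $L$, of some degree $e$, whose
anticanonical degree $\frac12(m-4-\varepsilon)e$ is at most
$\dim L+1=m-1$. The anticanonical degree is an integer and $m$ is
even, so $\varepsilon e/2$ is a positive integer. Thus
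$(m-4-\varepsilon)/\varepsilon\le m-1$, i.e.
$\varepsilon\ge(m-4)/m$. This contradicts \eqref{e.ineq}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.U} for $m=4$]
We first compute $c_2$. By \eqref{e.c3}, $c_3=3c_2-14$. The divisor
$R$ is the blowup of $\P^7$ along the surface $L$, and by \eqref{e.RZ}
and \eqref{e.d} we have on $R$
$$
hD^6=2c_2,\qquad h^2D^5=2c_3=32-\deg L,\qquad h^3D^4=16.
$$
Hence $0\le c_3<16$. Every vector bundle on $\P^3$ satisfies
$c_3\equiv c_1c_2\pmod2$, so $c_2$ is $6$ or $8$. The Hodge inequality
$(h^2D^5)^2\ge(hD^6)(h^3D^4)$ excludes $6$. Thus
$(c_1,c_2,c_3)=(4,8,10)$. On $Q_3\subset Q^\circ$ the Riemann--Roch
theorem and Serre duality give
\begin{equation}\label{e.RR}
\chi(\cF_3(j))=\tfrac83j(j+1)(j+2),\qquad
H^i(\cF_3(j))^*\simeq H^{3-i}(\cF_3(-2-j)).
\end{equation}
By Lemma~\ref{l.lift} it suffices to show that $\cF_3$ and $\cF_3(-1)$
are acyclic.

We claim that
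\begin{equation}\label{e.I}
h^0(\cI_3(3))=0,\qquad h^0(\cI_4(4))=1.
\end{equation}
A section of $\cI_3(3)$ gives a section of $h-2D$ on $\tau^{-1}(Q_3)$,
where $(h-2D)h^2=2(23-26)<0$. This proves the first equality. A
section of $\cI_4(4)$ gives a section of $h-D=R$ on $\tau^{-1}(Q_4)$.
It vanishes on the irreducible threefold $R\cap\tau^{-1}(Q_4)$, where
$(h-D)h^2=16-20<0$. So it is proportional to the equation of $R$,
which comes from $H^0(\cE^*(-1))$. This proves \eqref{e.I}, and also
shows that $\HH^1(\cK_4(-1))=0$.

By Lemma~\ref{l.K}\,(ii) and the Koszul resolution, $\cK_4$ is
acyclic. Hence
\begin{equation}\label{e.shift}
H^i(\cF_3)\simeq\HH^{i+1}(\cK_4(-1)).
\end{equation}
In particular $H^0(\cF_3(j))=0$ for $j\le0$, and dually
$H^3(\cF_3(j))=0$ for $j\ge-2$. The group $H^2(\cF_3)$ is dual to
$H^1(\cF_3(-2))=H^0(\cI_3(3))=0$. As $\chi(\cF_3)=0$, the bundle
$\cF_3$ is acyclic. By \eqref{e.shift}, so is $\cK_4(-1)$.

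The complement of $Q_4^\circ=Q_4\cap Q^\circ$ in $Q_4$ is finite by
\eqref{e.codim}, so the cokernel of the differential of $\cK_4$ has
finite support. Therefore
$$
H^2(\cF_3(-1))\simeq\HH^3(\cK_4(-2))\simeq H^3(\cG_4(-3))\simeq
\Ext^1_{Q_4}(\cG_4,\cO(-1))^*.
$$
Removing a finite set from a smooth fourfold does not change
$\Ext^i(\,\cdot\,,\cO)$ for $i\le2$. Hence
$$
\Ext^1_{Q_4}(\cG_4,\cO(-1))=H^1(Q_4^\circ,\cF_4(-1))
=H^0(Q_4^\circ,\cI_4(4))/H^0(\cE_4^*(-1)).
$$
Since $\cI_4$ is the ideal of a reduced surface, the sections of
$\cI_4(4)$ over $Q_4^\circ$ extend to $Q_4$, and the last quotient is
zero by \eqref{e.I}. So $H^2(\cF_3(-1))=0$, and $H^1(\cF_3(-1))=0$ by
\eqref{e.RR}. Thus $\cF_3(-1)$ is acyclic, and Theorem~\ref{t.U} is
proved in all cases.
\end{proof}

\section{Linear sections of secant varieties of Severi varieties}
\label{s.5}

We first show that an orthogonal Ulrich bundle as in Theorem~\ref{t.U}
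determines one of the cubics $\bY_a$.

\begin{lemma}\label{l.Hurwitz}
Let $\cG$ be an Ulrich bundle of rank $a$ on the smooth
$a$-dimensional quadric $Q=\{q=0\}\subset\P U$, with a nondegenerate
symmetric form $(\cdot,\cdot)$ with values in $\cO(1)$. For $s\in
A'=H^0(\cG)$ regard $(s,s)$ as a linear form on $U$. Then
$a\in\{1,2,4,8\}$, and the cubic form
$$
F'(t,s,u)=t\,q(u)+(s,s)(u)
$$
on $\C\oplus A'\oplus U$ is an equation of $\bY_a$.
\end{lemma}

\begin{proof}
Write $q=t_2t_3-|x_1|^2$ with $x_1\in\C^a$, where $|\cdot|^2$ stands
for a nondegenerate complex quadratic form. The linear section $x_1=0$
of $Q$ consists of two points, and $A'$ is the direct sum of the
fibers of $\cG$ at these points. Accordingly $s=x_2+x_3$, where $x_i$
vanishes at the point with $t_i=0$. The section $(x_i,x_i)$ vanishes
doubly at this point, so it equals $-t_i|x_i|^2$ for a nondegenerate
form $|x_i|^2$. The section $(x_2,x_3)$ vanishes at both points, so it
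depends only on $x_1$. Thus, with $t_1=t$,
$$
F'=t_1t_2t_3-t_1|x_1|^2-t_2|x_2|^2-t_3|x_3|^2
+2\langle x_1*x_2,x_3\rangle
$$
for a bilinear map $*$. At the point $u=(|x_1|^2,1,x_1)$ of $Q$ the
form
\begin{equation}\label{e.comp}
(s,s)(u)=-|x_3-x_1*x_2|^2+\bigl(|x_1*x_2|^2-|x_1|^2|x_2|^2\bigr)
\end{equation}
has rank $a$. Hence $|x_1*x_2|^2=|x_1|^2|x_2|^2$. By Hurwitz's theorem
$a\in\{1,2,4,8\}$, and the three spaces can be identified
isometrically with the composition algebra so that
$x_1*x_2=\overline{x_1x_2}$. Then $F'$ is the determinant of a
Hermitian $3\times3$ matrix.
\end{proof}

By Proposition~\ref{p.adm}, the Main Theorem is contained in the
following

\begin{theorem}\label{t.main}
If $(Y,V)$ is admissible, then $Y$ is a Severi section of type
$(a,a-\delta)$. Conversely, a Severi section $Y\subset\P^N$ of type
$(a,k)$ is an irreducible cubic with $\Sing Y=\bV_a\cap\P^N$ and $\Def
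Y=a+1-k$, and it is not polar defective.
\end{theorem}

\begin{proof}
Take a general section $(Y_0,V_0)$ of codimension $\delta$ and a
general point $p\in V_0$. Choose $U$ inside the span of $V_0$. Then
$V_0$ and $V$ give the same quadric $Q$, and the bundle $\cE_0$ of
$V_0$ is a subbundle of $\cE$. Let $\cG$ be the Ulrich bundle attached
to $V_0$ by Theorem~\ref{t.U}. By Lemma~\ref{l.rank}, $\beta$ has the
same generic rank on $\cE$ and on $\cE_0$. So pairing with $\cE_0$
defines a map $\cE\to\cG^*(1)\simeq\cG$, and $\beta$ is the pullback
of the form on $\cG$.

This map consists of a linear map $\lambda:A\to A'=H^0(\cG)$ and a
section of $\cG(1)$. Since $A'\otimes U^*\to H^0(\cG(1))$ is
surjective, the section is given by a linear map $\mu:U\to A'$. Let
$F'$ be as in Lemma~\ref{l.Hurwitz}. The cubic form
$F(s+u)-F'(0,\lambda s+\mu u,u)$ vanishes when $q(u)=0$, so it equals
$\ell(s,u)q(u)$ for a linear form $\ell$. By \eqref{e.F}, $F=F'\circ
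j$, where
$$
j(tp+s+u)=\bigl(t+\ell(s,u),\ \lambda s+\mu u,\ u\bigr).
$$
The map $j$ is injective. Indeed, a nonzero $w\in\Ker j$ would have
$F_w=0$. The line joining $p$ and $w$ would then lie in $Y'$, hence in
$V$, contrary to admissibility.

Thus $Y=\bY_a\cap\P W$, where $\P W$ has codimension $a-\delta$. At a
point $x\in V\cap\bV_a$ both $F'_x$ and its restriction $F_x$ have
rank $a+2$, so $\P W$ is transversal to $\bV_a$ at $x$. This applies
to $x=p$. Near $p$, the set $\bV_a\cap\P W\subset Y'$ therefore has
dimension $n$, and so $V\subset\bV_a$. Now $\bV_a\cap\P W$ is
connected because $a-\delta<\dim\bV_a$, and $V$ is a connected
component of $Y'$. Hence $\bV_a\cap\P W=V$, and the intersection is
transversal everywhere.

Conversely, let $Y$ be a Severi section of type $(a,k)$ and put
$V=\bV_a\cap\P^N$. By transversality $\rk F_x=a+2$ on $V$, so $\Sing
Y$ coincides with $V$ near $V$. If $y\in Y'\setminus V$, then $\P^N$
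lies in the tangent hyperplane of $\bY_a$ at $y$, with codimension
$k-1<a$. So it meets the quadric along which this hyperplane touches
$\bV_a$, contrary to transversality. Hence $\Sing Y=V$, and $Y$ is
irreducible because $V$ has codimension $a+1\ge2$ in $Y$. The Gauss
fibers of $\bY_a$ meet $\P^N$ in positive dimension, so $Y$ is dual
defective. By Proposition~\ref{p.adm} and Lemma~\ref{l.basic}\,(i),
$\Def Y=a+1-k$.

Finally, blow up $\P^N$ along $V$, with exceptional divisor $G$. The
polar map becomes a morphism given by $2H-G$, and the strict transform
of $Y$ has class $2(2H-G)-H$. So every contracted curve lies in $G$ or
in the strict transform of $Y$. The polar map is thus dominant, i.e.
the Hessian is nonzero.
\end{proof}

We can now recover the main theorem of \cite{FJZ}.

\begin{corollary}\label{c.FJZ}
An irreducible cubic satisfying {\rm a), b)} and {\rm c)} satisfies
{\rm (B)} and is a Severi section with $k=0$.
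\end{corollary}

\begin{proof}
By \cite[Corollary~2.16, Propositions~3.1 and~3.10]{FJZ}, $Y=SV$ for a
component $V\subset Y'$ with $\autp\hat V\ne0$. By a theorem of Hwang
and Mok (\cite[Theorem~1.1.3]{HM}, see also \cite{FH1}), $V$ is conic
connected, and a general point $p\in V$ is fixed by a linear
$\C^*$-action on $V$ which is scalar multiplication on the tangent
space at $p$. In particular $\delta\ge1$, so (B) holds.

If $s\in A$ is the tangent direction of a smooth conic through $p$ and
a general $x\in V$, then $F_{ss}$ is a nonzero multiple of $F_{px}$.
Hence the second fundamental form at $p$ is surjective, and we may
assume that $\C p$, $A$, $U$ are weight spaces of weights $0$, $1$,
$2$. As $F$ is an eigenvector, $F=t\,q(u)+3F(s,s,u)$. Therefore
$Q\subset\P U$ lies in $Y'=V$. The condition $\rk F_u=a+2$ then says
that $\beta_u$ has rank $a$ on $A$ for every $u\in Q$. In other words,
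$\lambda(A)$ generates $\cG$ everywhere.

By \eqref{e.comp}, the sections vanishing at $u=(|x_1|^2,1,x_1)$ form
the subspace $x_3=x_1*x_2$. A general hyperplane of $A'$ contains such
a subspace. Since $Q$ is complete, no hyperplane of $A'$ generates
$\cG$ everywhere. So $\lambda(A)=A'$ and $k=0$.
\end{proof}

It remains to check that the conditions in (B) are all needed.

\begin{example}\hfill
\begin{itemize}
\item[(i)] A cone with vertex a line over a smooth cubic has smooth
$Y'$ and dual defect two. It is polar defective, so it is not a Severi
section.

\item[(ii)] Let $x$ be a symmetric $2\times2$ matrix with adjugate
$x^\#$, let $y_1,y_2,y_3\in\C^2$ and $z\in\C$. Define
$Y^+\subset\P^9$ by
$$
z\det x-\sum_iy_i^{\,t}x^\#y_i=0.
$$
The Hessian is nondegenerate at $x=\mathrm{Id}$, $y_i=0$, $z=1$. For
fixed $\eta_i\in\C^2$, the points with $y_i=x\eta_i$ and
$z=\sum\eta_i^tx\eta_i$ form a plane in $Y^+$, and these planes are
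the general Gauss fibers. So $\Def Y^+=2$.

The singular locus is given by $\det x=0$, $x^\#y_i=0$ and $zx=\sum
y_iy_i^t$. If $x=0$, the rows of the matrix $(y_1\,y_2\,y_3)$ span an
isotropic subspace of $\C^3$, so they are proportional. Hence all
singular points have the form
$$
x=\lambda ee^t,\qquad y_i=w_ie,\qquad z\lambda=w_1^2+w_2^2+w_3^2,
\qquad[e]\in\P^1.
$$
This fourfold is the image of a smooth quadric bundle over $\P^1$
under a map which contracts one section to the point $x=y_i=0$ and is
an embedding elsewhere. It has codimension five in $\P^9$, whereas the
singular locus of a Severi section has codimension $3$, $4$, $6$ or
$10$. So the theorem fails if $Y'$ is allowed a single singular point.

\item[(iii)] Let $Y\subset\P^8$ be a general hyperplane section of
$Y^+$. It is not polar defective by \cite[Proposition~2.5]{FJZ}, its
dual defect is one, and $Y'$ is a smooth threefold. Again $Y'$ has
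codimension five, so $Y$ is not a Severi section. Thus the bound $\Def
Y\ge2$ in (B) is sharp. We do not classify the cubics which, like this
one, have dual defect one and a nonreduced singular scheme with smooth
support.
\end{itemize}
\end{example}

\end{document}
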